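\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\def\B{\mathscr B}
\def\H{\mathscr H}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\K{\mathbb K}
\def\cZ{\mathcal Z}
\def\p{\mathfrak p}
\def\m{\mathfrak m}
\def\la{\lambda}
\def\ep{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}

\begin{document}
\baselineskip15pt
\title{The blocks of quantized walled Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of the quantized walled Brauer algebra $\B_{r,s}$ over an arbitrary field and for all parameters. This includes roots of unity and the walled Brauer algebra in positive characteristic. We deduce a criterion for an individual block to be semisimple, which contains the semisimplicity criterion of Rui and Song. We also show that the linkage classes are the blocks for all $r,s$ only when the quantum characteristic is $2$ or $\infty$.
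\end{abstract}

\sloppy\maketitle

\section{Introduction}

When Schur--Weyl duality is extended to tensor products of copies of the natural module and its dual, the symmetric group is replaced by the walled Brauer algebra $B_{r,s}(\delta)$. Its quantization $\B_{r,s}$ is due to Kosuda and Murakami~\cite{KM} and, with two parameters $q$ and $\rho$, to Leduc~\cite{Le}. Enyang~\cite{En} showed that $\B_{r,s}$ is cellular in the sense of~\cite{GL}. Rui and Song~\cite[Theorem~6.10]{RS1} determined when it is semisimple over an arbitrary field. For $B_{r,s}(\delta)$ this had been done by Cox, De Visscher, Doty and Martin~\cite{CDDM}; see also~\cite{AST}.

A cellular algebra is semisimple exactly when no two of its cell modules lie in the same block. The complete form of the semisimplicity question therefore asks for the blocks. Let $e$ be the quantum characteristic. The blocks are known for $B_{r,s}(\delta)$ in characteristic zero~\cite{CDDM}, for $\rho^2\notin q^{2\Z}$~\cite{RS2}, and for $\rho^2\in q^{2\Z}$ with $e>\max\{r,s\}$~\cite{SS}. Outside these cases we know only of partial results, notably the linkage principle of \cite{CDDM} in characteristic $p$ and the results obtained from rational $q$-Schur algebras in~\cite{RS2}.

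In this paper we determine the blocks with no restriction on the field, the parameters, $r$ or $s$ (Theorems~\ref{main1} and~\ref{main2}). In the main case $e$ is finite and $\rho^2=q^{2n}$, or $\delta=n$ for $B_{r,s}(\delta)$, for some integer $n$. Consider the graph whose vertices are the pairs $(\alpha,\beta)$ of $e$-cores with
$$|\alpha|\le r,\qquad |\beta|\le s,\qquad r-|\alpha|\equiv s-|\beta|\pmod e.$$
An edge moves a bead from runner $j$ to runner $i$ on the abacus of $\alpha$, and at the same time a bead from runner $n-1-i$ to runner $n-1-j$ on the abacus of $\beta$. We prove that \emph{two cell modules lie in the same block if and only if their pairs of $e$-cores lie in the same connected component of this graph}.

One might hope to replace the graph by the linkage classes, that is, by orbits of an affine Weyl group. We show that this is possible for $e=2$ and for $r+s\le e$, and that it can fail for $r+s=e+1$. For every finite $e\ge3$ it fails for all large $r$ and $s$: some linkage class contains at least $c\min\{r,s\}^{1/4}$ blocks, where $c>0$ depends only on $e$. For the Brauer algebra, the splitting of orbits was observed in~\cite{CDM}, and King~\cite{Ki} showed that it disappears in the limit.

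The proof rests on the principle that, in a family of algebras over a normal ring, blocks merge along divisors. This principle is not ours; see Thiel~\cite{Th} and, for Hecke algebras, Chlouveraki~\cite{Ch}. We apply it over a ring which contains the classical and the quantum parameters together. This reduces the problem to the known cases in \cite{CDDM,RS2} and to combinatorics on the abacus.

Section~2 contains the definition of $\B_{r,s}$ and the results that we quote. In Section~3 we find the blocks at the primes of height one, and in Section~4 we prove the classification. Section~5 gives the criterion for a block to be semisimple. Section~6 compares blocks with linkage classes.

\section{The quantized walled Brauer algebra}

Let $\K=\Q(q,\rho)$ and $\delta=(\rho-\rho^{-1})/(q-q^{-1})$. We work over the subring $R=\Z[q^{\pm1},\rho^{\pm1},\delta]$ of $\K$. By Gauss's lemma, $R$ is obtained from $\Z[q^{\pm1},\rho^{\pm1}]$ by adjoining $\delta$ subject to the single relation
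\begin{equation}\label{rel}(q-q^{-1})\delta=\rho-\rho^{-1}.\end{equation}
So any elements $q,\rho\in\kappa^\times$ and $\delta\in\kappa$ of a field $\kappa$ which satisfy \eqref{rel} make $\kappa$ an $R$-algebra. The ground ring of \cite{RS1} is $R'=R[(q-q^{-1})^{-1}]$. We fix positive integers $r$ and $s$.

\begin{Defn}\cite{Le}\label{def}
The $R$-algebra $\B_{r,s}$ has generators $e_1$, $g_i$ $(1\le i<r)$ and $g_j^*$ $(1\le j<s)$, and the following relations.
\begin{enumerate}
\item The $g_i$ satisfy the braid relations of type $A$ and $(g_i-q)(g_i+q^{-1})=0$. The same holds for the $g_j^*$, and $g_ig_j^*=g_j^*g_i$.
\item $e_1$ commutes with $g_i$ and $g_j^*$ for $i,j\ne1$.
\item $e_1^2=\delta e_1$ and $e_1g_1e_1=\rho e_1=e_1g_1^*e_1$.
\item $e_1g_1^{-1}g_1^*e_1(g_1-g_1^*)=0=(g_1-g_1^*)e_1g_1^{-1}g_1^*e_1$.
\end{enumerate}
\end{Defn}

This algebra is free of rank $(r+s)!$ over $R$, and at $q=\rho=1$ it specializes to the diagram algebra $B_{r,s}(\delta)$; see \cite[\S1]{DDS}. Its relations are preserved by the substitution
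\begin{equation}\label{sign}(e_1,\rho,\delta)\mapsto(-e_1,-\rho,-\delta).\end{equation}

Let $\Lambda_{r,s}$ be the set of \emph{labels} $(f,\la)$, where $0\le f\le\min\{r,s\}$ and $\la=(\la^{(1)},\la^{(2)})$ consists of a partition of $r-f$ and a partition of $s-f$. By \cite[Theorem~3.7]{RS1}, the algebra $\B_{r,s}\otimes R'$ has a cellular basis over $\Lambda_{r,s}$ consisting of the elements
\begin{equation}\label{basis}\sigma(g_d)\,e^f\,\mathfrak n_{\mathfrak s\mathfrak t}\,g_{d'}.\end{equation}
Here $\sigma$ is the anti-involution fixing the generators, and $e^f$ is a product of $f$ conjugates of $e_1$. The $\mathfrak n_{\mathfrak s\mathfrak t}$ form the Murphy basis of the product of Hecke algebras $\H_{r-f}\otimes\H_{s-f}$, built from antisymmetrizers. The elements $d,d'$ run over coset representatives in $\mathfrak S_r\times\mathfrak S_s$ for the stabilizer of a configuration of $f$ arcs. All the elements \eqref{basis} are defined over $R$.

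\begin{Lemma}\label{cell}
The elements \eqref{basis} form a cellular basis of $\B_{r,s}$ over $R$.
\end{Lemma}
\begin{proof}
We check that they form a basis over every residue field of $R$. If $q^2\ne1$ in that field, this is the theorem just quoted. If $q^2=1$, then $\rho^2=1$, and after applying \eqref{sign} if necessary we have a walled Brauer algebra. Each diagram with $f$ arcs in each row is uniquely of the form $d^{-1}e^fwd'$ with $w\in\mathfrak S_{r-f}\times\mathfrak S_{s-f}$. The $\mathfrak n_{\mathfrak s\mathfrak t}$ form a basis of the group algebra of this group, so again we have a basis. Since $\B_{r,s}$ is free, \eqref{basis} is an $R$-basis. The axioms for a cellular basis hold over $R'\supset R$, and hence over $R$.
\end{proof}

We write $C(f,\la)$ for the cell modules. The substitution \eqref{sign} changes the elements \eqref{basis} only by signs, so it preserves the labelling.

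We recall some facts about a cellular algebra over a field $\kappa$, with cell modules $C(\la)$ for $\la\in\Lambda$; see \cite[\S3]{GL}. A central element acts on each cell module by a scalar, so each cell module lies in a single block. Every block contains a cell module. We may therefore regard the blocks as the classes of an equivalence relation $\sim_\kappa$ on $\Lambda$. This relation is determined by the decomposition numbers, and it is unchanged by extension of the field.

\begin{Lemma}\label{single}
A block of a cellular algebra is semisimple if and only if it contains exactly one label.
\end{Lemma}
\begin{proof}
The cell filtration shows that the block has dimension $\sum(\dim C(\la))^2$, summed over its labels. If the block is semisimple, it is $\End(D)$ for a simple module $D$. Each of its cell modules has dimension at least $\dim D$, so there is only one. Conversely, if $\la$ is the only label, then the head $D^\la$ of $C(\la)$ is the only simple module of the block. It occurs once in $C(\la)$. So $C(\la)$ is absolutely simple, and the block is $\End(C(\la))$.
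\end{proof}

From now on $\kappa$ is a field which is an $R$-algebra. Its \emph{quantum characteristic} $e$ is the least $m>0$ with $1+q^2+\dots+q^{2(m-1)}=0$ in $\kappa$, or $\infty$ if there is no such $m$. When $e$ is finite, this sum vanishes exactly when $e\mid m$. When $e=\infty$, every partition is its own $e$-core.

The content of the node $p$ in row $i$ and column $j$ is $\res(p)=j-i$. Let $c_j(\nu)$ be the number of nodes of content $j$ in a partition $\nu$. For $k\in\Z$ we define $\gamma^k(\la)=(\gamma^k_j(\la))_{j\in\Z}$ by
\begin{equation}\label{gamma}\gamma^k_j(\la)=c_j(\la^{(1)})-c_{k-j}(\la^{(2)}).\end{equation}

\begin{Theorem}\label{known}
Let $(f,\la),(\ell,\mu)\in\Lambda_{r,s}$.
\begin{enumerate}
\item \cite[Theorem~6.10]{RS1}, \cite[Theorem~3.2]{RS2}. Suppose that $q^2\neq1$ and $\rho^2\notin q^{2\Z}$ in $\kappa$. Then $(f,\la)\sim_\kappa(\ell,\mu)$ if and only if $f=\ell$ and $\la^{(i)},\mu^{(i)}$ have the same $e$-core for $i=1,2$.
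\item \cite[\S\S6--7]{CDDM}. Suppose that $\kappa$ has characteristic zero and $q=\rho=1$. If $\delta\notin\Z$, the algebra is semisimple. If $\delta=k\in\Z$, then $(f,\la)\sim_\kappa(\ell,\mu)$ if and only if $\gamma^k(\la)=\gamma^k(\mu)$.
\end{enumerate}
\end{Theorem}

In (a) we have inserted the description of the blocks of Hecke algebras by $e$-cores \cite[Chapter~5]{Ma}. Part (b) needs two comments.

First, the labels of \cite{CDDM} are conjugate to ours. In our labels, their condition of being \emph{balanced} says that the nodes of the two components of $\la/(\la\cap\mu)$ can be paired off with contents summing to $k$, and likewise for $\mu/(\la\cap\mu)$. For each $i$, the $i$th components of these two skew shapes have no content in common. So the condition is equivalent to $\gamma^k(\la)=\gamma^k(\mu)$.

Second, if $\delta=0$ and $r=s$, then $(r,(\emptyset,\emptyset))$ does not label a simple module, but (b) holds for it too. Indeed, apply the exact localization functor of \cite[\S3]{CDDM} $r-1$ times. This kills $C(\ell,\mu)$ for $\ell<r-1$ and does not kill $C(r,(\emptyset,\emptyset))$. So the latter has a composition factor labelled by $(r-1,((1),(1)))$, and both labels have $\gamma^0=0$.

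\section{Blocks and specializations}

For a prime ideal $\p$ of the ground ring, let $\sim_\p$ denote the block relation over the residue field of $\p$. The following proposition is the form of the principle from \cite{Th} that we need. We include a short proof.

\begin{Prop}\label{purity}
Let $A$ be a cellular algebra over a noetherian normal domain $S$ with fraction field $F$, and suppose that $A\otimes F$ is semisimple. For every prime $\m$ of $S$, the equivalence relation $\sim_\m$ is generated by the relations $\sim_\p$, where $\p$ runs over the primes of height one contained in $\m$.
\end{Prop}
\begin{proof}
We have $A\otimes F=\prod_{\la\in\Lambda}\End(C(\la)\otimes F)$. For $\Gamma\subseteq\Lambda$, let $z_\Gamma$ be the central idempotent which acts as $1$ on $C(\la)\otimes F$ for $\la\in\Gamma$ and as $0$ on the others. We claim that, for any prime $\p$,
\begin{equation}\label{int}\Gamma\text{ is a union of classes of }\sim_\p\iff z_\Gamma\in A\otimes S_\p.\end{equation}
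If $z_\Gamma\in A\otimes S_\p$, then its reduction is a central idempotent which separates $\Gamma$ from its complement.

Conversely, suppose that $\Gamma$ is a union of classes. Lift the sum of the corresponding block idempotents to an element $a\in A\otimes S_\p$. Let $P,P'\in S_\p[T]$ be the characteristic polynomials of $a$ on $\bigoplus_{\la\in\Gamma}C(\la)$ and on $\bigoplus_{\la\notin\Gamma}C(\la)$. They are monic, and they reduce to powers of $T-1$ and of $T$. By Nakayama's lemma, $UP+U'P'=1$ for some $U,U'\in S_\p[T]$. By the Cayley--Hamilton theorem, $U'(a)P'(a)$ acts as $1$ on the first sum and as $0$ on the second. So it equals $z_\Gamma$, and \eqref{int} is proved.

Since $S$ is normal, $S_\m$ is the intersection of the rings $S_\p$ with $\p\subseteq\m$ of height one. As $A$ is free, \eqref{int} shows that $\Gamma$ is a union of classes of $\sim_\m$ if and only if it is a union of classes of each of these $\sim_\p$.
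\end{proof}

For $k\in\Z$ and $\eta=\pm1$, let $\p_{k,\eta}$ be the kernel of the map $R\to\Z[q^{\pm1}]$ sending $\rho$ to $\eta q^k$. It is generated by $\rho-\eta q^k$ and $\delta-\eta[k]$, where $[k]=(q^k-q^{-k})/(q-q^{-1})$.

\begin{Lemma}\label{primes}
The ring $R$ is normal. Its primes of height one are of three types:
\begin{itemize}
\item[\rm(I)] the primes $(q-a,\rho-b)$ with $a,b=\pm1$, whose residue field is $\Q(\delta)$;
\item[\rm(II)] the primes $\p_{k,\eta}$;
\item[\rm(III)] primes in whose residue field $q^2\ne1$ and $\rho^2\notin q^{2\Z}$.
\end{itemize}
\end{Lemma}
\begin{proof}
By \eqref{rel}, we have $R/(q-q^{-1})=\Z[q,\rho,\delta]/(q^2-1,\rho^2-1)$. So the primes of height one containing $q-q^{-1}$ are those of type (I). In the localization at such a prime, $\rho+b$ is a unit, and \eqref{rel} gives $\rho-b\in(q-a)$. This localization is therefore a discrete valuation ring.

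The other primes of height one come from the unique factorization domain $R'$. If $\rho^2=q^{2k}$ modulo one of them, then it contains a prime element $\rho-\eta q^k$ of $R'$, and so it is $\p_{k,\eta}$.

Thus $R$ is regular in codimension one. It is a hypersurface in a regular ring, so it is normal by Serre's criterion.
\end{proof}

The algebra $\B_{r,s}\otimes\K$ is semisimple by Theorem~\ref{known}(a) and Lemma~\ref{single}. So Proposition~\ref{purity} applies to $\B_{r,s}$. The blocks at primes of type (III) are given by Theorem~\ref{known}(a), and we now treat the other two types. The statement for type (II) is the case of generic $q$ of the classification of Si and Song~\cite{SS}. We derive it from the classical case.

\begin{Prop}\label{codim1}
If $\p$ is of type {\rm(I)}, then $\sim_\p$ is equality. If $\p=\p_{k,\eta}$, then $(f,\la)\sim_\p(\ell,\mu)$ if and only if $\gamma^k(\la)=\gamma^k(\mu)$.
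\end{Prop}
\begin{proof}
At a prime of type (I) the algebra is isomorphic to $B_{r,s}(\pm\delta)$ over $\Q(\delta)$. This is semisimple by Theorem~\ref{known}(b).

For the second statement we may assume that $\eta=1$, by \eqref{sign}. Let $\m$ be the kernel of the map $R\to\Q$ with $q\mapsto1$, $\rho\mapsto1$ and $\delta\mapsto k$. The only prime of type (II) contained in $\m$ is $\p_{k,1}$. No sum $1+q^2+\dots+q^{2(m-1)}$ lies in $\m$. So the residue field of a prime of type (III) contained in $\m$ has quantum characteristic $\infty$, and its block relation is equality. By Proposition~\ref{purity}, the relations $\sim_\m$ and $\sim_{\p_{k,1}}$ coincide. The former is given by Theorem~\ref{known}(b).
\end{proof}

\section{The blocks of $\B_{r,s}$}

Let $\m$ be the kernel of $R\to\kappa$. Let $\cZ$ be the set of integers $k$ such that $\p_{k,\eta}\subseteq\m$ for some $\eta$. Explicitly,
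\begin{equation}\label{Z}
\cZ=\begin{cases}\{k\in\Z\mid\rho^2=q^{2k}\text{ in }\kappa\},&\text{if }q^2\ne1,\\
\{k\in\Z\mid\delta=q\rho k\text{ in }\kappa\},&\text{if }q^2=1.\end{cases}
\end{equation}
If $\cZ$ is not empty, then it is a single integer when $e=\infty$, and a residue class modulo $e$ otherwise.

The set of \emph{beads} of a partition $\nu$ is $X(\nu)=\{\nu_i-i\mid i\ge1\}$. Moving a bead from $a$ to an empty position $b>a$ adds a rim hook with contents $a+1,\dots,b$, and every rim hook arises in this way. In terms of indicator functions,
\begin{equation}\label{ind}1_{X(\nu)}(j)-1_{X(\emptyset)}(j)=c_j(\nu)-c_{j+1}(\nu).\end{equation}

\begin{Defn}\label{pair}
Let $k\in\Z$. Two labels $(f,\la)$ and $(f-h,\mu)$, with $h>0$, form a \emph{$k$-pair} if $\mu^{(1)}/\la^{(1)}$ and $\mu^{(2)}/\la^{(2)}$ are rim hooks, and the smallest content of the first plus the largest content of the second is $k$.
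\end{Defn}

Both hooks have $h$ nodes. If they are given by the moves $a\to b$ and $a'\to b'$, the condition on contents is
\begin{equation}\label{match}a+b'=b+a'=k-1.\end{equation}

\begin{Lemma}\label{gen}
The equivalence relation on $\Lambda_{r,s}$ generated by the $k$-pairs is equality of $\gamma^k$.
\end{Lemma}
\begin{proof}
Put $X=X(\la^{(1)})$ and $Y=\{k-1-b\mid b\in X(\la^{(2)})\}$. By \eqref{ind}, the function $1_X+1_Y$ differs from $j\mapsto\gamma^k_j(\la)-\gamma^k_{j+1}(\la)$ by a function which does not depend on $\la$. So $\gamma^k(\la)$ and $1_X+1_Y$ determine each other.

By \eqref{match}, passing from the larger to the smaller bipartition of a $k$-pair means choosing $a\in Y\setminus X$ and $b\in X\setminus Y$ with $a<b$, and exchanging them. This preserves $1_X+1_Y$. After finitely many such steps we reach a label for which every element of $X\setminus Y$ is smaller than every element of $Y\setminus X$.

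It remains to show that this last label is determined by $1_X+1_Y$. That function determines $X\cap Y$ and $X\cup Y$, and $X\setminus Y$ is an initial segment of $(X\cup Y)\setminus(X\cap Y)$. So any two candidates for $X$ are nested. No set of the form $X(\nu)$ properly contains another. Hence $X$ is determined, and so is $Y$.
\end{proof}

\begin{Theorem}\label{main1}
Let $\kappa$ be any field, with any parameters satisfying \eqref{rel}. The blocks of $\B_{r,s}$ over $\kappa$ are the classes of the equivalence relation on $\Lambda_{r,s}$ generated by
\begin{enumerate}
\item the pairs $(f,\la)$, $(f,\mu)$ such that $\la^{(i)}$ and $\mu^{(i)}$ have the same $e$-core for $i=1,2$;
\item the $k$-pairs with $k\in\cZ$.
\end{enumerate}
In particular, the blocks depend only on $r$, $s$, $e$ and $\cZ$.
\end{Theorem}
\begin{proof}
By Proposition~\ref{purity}, we must find the relation generated by the $\sim_\p$ with $\p\subseteq\m$ of height one. By Proposition~\ref{codim1} and Lemma~\ref{gen}, the primes of type (I) contribute nothing, and those of type (II) contribute exactly the relation generated by (b).

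Let $\p\subseteq\m$ be of type (III), and let $e'$ be the quantum characteristic of its residue field. If $e'=\infty$, then $\sim_\p$ is equality. Otherwise $1+q^2+\dots+q^{2(e'-1)}\in\m$, so $e\mid e'$. Partitions with the same $e'$-core then have the same $e$-core. By Theorem~\ref{known}(a), the relation $\sim_\p$ is contained in (a).

Finally, if $e$ is finite, we must find such a prime with $e'=e$. In terms of cyclotomic polynomials,
$$1+q^2+\dots+q^{2(e-1)}=\prod_{d\mid 2e,\ d\ge3}\Phi_d(q).$$
So some factor $\Phi_d(q)$ lies in $\m$. Let $\p\subseteq\m$ be a prime minimal over $\Phi_d(q)$. It has height one. It is not of type (I) or (II), since $\Phi_d(q)$ is nonzero in the residue fields of those primes. In the residue field of $\p$ we have $1+q^2+\dots+q^{2(e-1)}=0$, so $e'\mid e$. Hence $e'=e$.
\end{proof}

If $\cZ=\emptyset$, the blocks are therefore determined by $f$ and the two $e$-cores. If $e=\infty$ and $\cZ=\{n\}$, they are the fibres of $\gamma^n$. For the rest of this section we assume that
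\begin{equation}\label{ass}e<\infty\quad\text{and}\quad\cZ=n+e\Z.\end{equation}

Let $L$ be the lattice of vectors $x=(x_j)_{j\in\Z/e\Z}$ with integer entries and sum zero. Its \emph{roots} are the vectors $\ep_i-\ep_j$ with $i\ne j$, where the $\ep_j$ are the unit vectors. When an index is used as an integer, we take it in $\{0,\dots,e-1\}$. The integers congruent to $j$ form \emph{runner} $j$ of the abacus. For a partition $\nu$ define $x(\nu)\in L$ by
$$x(\nu)_j=\sum_{a\equiv j}\big(1_{X(\nu)}(a)-1_{X(\emptyset)}(a)\big).$$
This vector depends only on the $e$-core of $\nu$, and it gives a bijection between the $e$-cores and $L$. The core with vector $x$ has beads $j+em$, $m<x_j$, on runner $j$. Its size is
\begin{equation}\label{Q}Q(x)=\frac e2\sum_jx_j^2+\sum_jjx_j;\end{equation}
see \cite{GKS}. Put $y^*_j=y_{n-1-j}$ and $Q^*(y)=Q(y^*)$. As $\sum x_j^2$ is even on $L$, we have
\begin{equation}\label{cong}Q(x)\equiv\sum_jjx_j,\qquad Q^*(y)\equiv-\sum_jjy_j\pmod e.\end{equation}

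\begin{Defn}\label{graph}
The graph $\mathcal G_{r,s}$ has as vertices the pairs $(x,y)\in L\times L$ with
$$Q(x)\le r,\qquad Q^*(y)\le s,\qquad r-Q(x)\equiv s-Q^*(y)\pmod e.$$
Two vertices are adjacent if they are of the form $(x,y)$ and $(x+\theta,y-\theta)$ for a root $\theta$. We define a map $\pi$ from $\Lambda_{r,s}$ to the set of vertices by
$$\pi(f,\la)=\big(x(\la^{(1)}),\,x(\la^{(2)})^*\big).$$
\end{Defn}

This is the graph described in the introduction. In the next lemma $i=j$ is allowed, and $\N$ contains $0$.

\begin{Lemma}\label{lift}
Let $x\in L$ and $x'=x+\ep_i-\ep_j$. Let $m\in Q(x)+e\N$ and $m'\in Q(x')+e\N$, with $m<m'$. Then there are partitions $\nu$ of $m$ and $\nu'$ of $m'$, with $x(\nu)=x$ and $x(\nu')=x'$, such that $\nu'$ is obtained from $\nu$ by moving a bead from runner $j$ to a larger position on runner $i$.
\end{Lemma}
\begin{proof}
Delete the largest bead on runner $j$ from the core with vector $x$, and call the resulting set $X_0$. The same set is obtained by deleting the largest bead on runner $i$ from the core with vector $x'$. Write $m=Q(x)+ew$ and $m'=Q(x')+ew'$. Let $a$ lie $w$ steps beyond the first gap of $X_0$ on runner $j$, and let $b$ lie $w'$ steps beyond its first gap on runner $i$. Then $X_0\cup\{a\}=X(\nu)$ and $X_0\cup\{b\}=X(\nu')$ for partitions with the required sizes and vectors. Moreover $b-a=m'-m>0$.
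\end{proof}

\begin{Theorem}\label{main2}
Assume \eqref{ass}. The cell modules $C(f,\la)$ and $C(\ell,\mu)$ lie in the same block if and only if $\pi(f,\la)$ and $\pi(\ell,\mu)$ lie in the same connected component of $\mathcal G_{r,s}$. This gives a bijection between the blocks and the connected components.
\end{Theorem}
\begin{proof}
The relation (a) of Theorem~\ref{main1} preserves $\pi$. Consider a $k$-pair with $k\in\cZ$, given by the moves $a\to b$ and $a'\to b'$. It changes $x$ by $\ep_b-\ep_a$. By \eqref{match}, it changes $y$ by $\ep_{n-1-b'}-\ep_{n-1-a'}=\ep_a-\ep_b$. So the two labels have equal or adjacent images. Hence $\pi$ maps each block into a single component.

Call $f\in\N$ \emph{admissible} for a vertex $(x,y)$ if $r-f\in Q(x)+e\N$ and $s-f\in Q^*(y)+e\N$. This holds exactly when some label $(f,\la)$ lies over $(x,y)$. All labels over $(x,y)$ with a given $f$ lie in one block, by Theorem~\ref{main1}(a). The least nonnegative residue of $r-Q(x)$ modulo $e$ is admissible, so $\pi$ is surjective.

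Now let $(x,y)$ and $(x+\theta,y-\theta)$ be vertices, where $\theta=\ep_i-\ep_j$ and $i=j$ is allowed. Let $f>f'$ be admissible for the first and the second vertex respectively. Apply Lemma~\ref{lift} to $x$ and $x+\theta$, with sizes $r-f$ and $r-f'$. Apply it also to $y^*$ and $(y-\theta)^*=y^*+\ep_{n-1-j}-\ep_{n-1-i}$, with sizes $s-f$ and $s-f'$. We obtain labels $(f,\la)$ and $(f',\mu)$ over the two vertices. They are related by moves $a\to b$ and $a'\to b'$ with $a\equiv j$ and $b'\equiv n-1-j$. So they form a $k$-pair with $k=a+b'+1\in\cZ$, and they lie in the same block.

Taking $i=j$ shows that each fibre of $\pi$ lies in one block. If $i\ne j$, then any admissible $f$ and $f'$ are distinct, because $f-f'\equiv i-j$ by \eqref{cong}. After interchanging the two vertices if necessary, we have $f>f'$. So the fibres over adjacent vertices lie in the same block.
\end{proof}

\section{A criterion for the semisimplicity of a block}

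\begin{Theorem}\label{ssblock}
Let $(f,\la)\in\Lambda_{r,s}$. The block containing $C(f,\la)$ is semisimple if and only if $\la^{(1)}$ and $\la^{(2)}$ are $e$-cores and $(f,\la)$ belongs to no $k$-pair with $k\in\cZ$.

Under the assumption \eqref{ass}, let $t_j$ and $u_j$ be the smallest empty positions on runner $j$ of $\la^{(1)}$ and on runner $n-1-j$ of $\la^{(2)}$. Then the block is semisimple if and only if $\la^{(1)}$ and $\la^{(2)}$ are $e$-cores, $f<e$, and
$$\max\{t_i-t_j,\ u_j-u_i\}>f-e\quad\text{for all }i\ne j.$$
\end{Theorem}
\begin{proof}
A partition which is not an $e$-core shares its size and its $e$-core with another partition, since there are at least two runners. So the first statement follows from Lemma~\ref{single} and Theorem~\ref{main1}.

For the second, let $(x,y)=\pi(f,\la)$. The fibre of $\pi$ over $(x,y)$ is a single label exactly when both components of $\la$ are cores and $f<e$. In that case $Q(x)=r-f$ and $Q^*(y)=s-f$. For $\theta=\ep_i-\ep_j$ with $i\neq j$, formula \eqref{Q} gives
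$$Q(x+\theta)-Q(x)=t_i-t_j+e,\qquad Q^*(y-\theta)-Q^*(y)=u_j-u_i+e.$$
So the stated inequalities say that $(x,y)$ is an isolated vertex. Now apply Theorem~\ref{main2}.
\end{proof}

Applying this to all labels at once gives back the criteria of \cite[Theorem~6.10]{RS1} and \cite[Theorem~6.3]{CDDM}, in a common form. We do not claim an independent proof of them, since they enter Theorem~\ref{known}. Let $S_{r,s}=\{k\in\Z\mid |k|\le r+s-2\}$, with $0$ removed when $\{r,s\}$ is $\{1,2\}$ or $\{1,3\}$.

\begin{Cor}\label{ss}
The algebra $\B_{r,s}$ is semisimple over $\kappa$ if and only if $e>\max\{r,s\}$ and $\cZ\cap S_{r,s}=\emptyset$.
\end{Cor}
\begin{proof}
All partitions occurring in $\Lambda_{r,s}$ are $e$-cores exactly when $e>\max\{r,s\}$. It remains to show that a $k$-pair exists exactly when $k\in S_{r,s}$. Clearly $|k|\le r+s-2$ for every $k$-pair.

Let $C_m$ be the set of contents of removable nodes of partitions of $m$. It is $\{c\in\Z\mid|c|<m\}$, with $0$ removed for $m=2,3$. The $k$-pairs with $f=h=1$ give the values $k\in C_r+C_s$, and there are no other $k$-pairs when $\min\{r,s\}=1$. We have $C_r+C_s=S_{r,s}$ unless $r=s=2$. In that case the missing values $\pm1$ come from $h=2$, with $\mu=((2),(2))$ and $\mu=((1^2),(1^2))$.
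\end{proof}

\section{Blocks and linkage classes}

In this section we assume \eqref{ass}. Put $\bar\gamma_j(\la)=\sum_{i\equiv j}\gamma^n_i(\la)$ for $j\in\Z/e\Z$. Two labels are \emph{linked} if they have the same $\bar\gamma$. For $B_{r,s}(\delta)$ in characteristic $p$, this is the linkage by the affine Weyl group in \cite{CDDM}.

If $\pi(f,\la)=(x,y)$ and $v=x+y$, then $v_j=\bar\gamma_j-\bar\gamma_{j+1}$ by \eqref{ind}. Also $\sum_j\bar\gamma_j=r-s$. So two labels are linked if and only if they have the same $v$. By \eqref{cong}, the congruence in Definition~\ref{graph} says that $\sum_jjv_j\equiv r-s$. For such a vector $v$, Theorem~\ref{main2} identifies the blocks in the linkage class of $v$ with the components of
\begin{equation}\label{lens}\Omega_v=\{x\in L\mid Q(x)\le r,\ Q^*(v-x)\le s\},\end{equation}
where two points are adjacent if they differ by a root. This is the set of lattice points in an intersection of two Euclidean balls. We write $\|v\|=\max_j|v_j|$.

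\begin{Theorem}\label{exact}
\begin{enumerate}
\item If $e=2$, or $\min\{r,s\}=1$, or $r+s\le e$, then every linkage class is a block.
\item If $\min\{r,s\}\ge e^2(3\|v\|+1)^2$, then the linkage class of $v$ is a block.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) If $e=2$, then $L$ is generated by one root and $\Omega_v$ is an interval in $L$. If $r=1$, then $x$ is either $0$ or the root $x((1))$, so $\Omega_v$ is connected. The case $s=1$ is similar.

Suppose that $r+s\le e$, and let $(f,\la)$ and $(\ell,\mu)$ be linked. For $j\in\Z/e\Z$ put
$$M_j=\sum_{i\equiv j}\big(c_i(\la^{(1)})+c_{n-i}(\mu^{(2)})\big)=\sum_{i\equiv j}\big(c_i(\mu^{(1)})+c_{n-i}(\la^{(2)})\big).$$
Then $\sum_jM_j\le r+s\le e$. Recall that the contents of a nonempty partition form an interval containing $0$.

Suppose first that some $M_j$ is zero. Choose $c\equiv j$ and $k\in\cZ$ such that $0$ and $k$ lie in $(c-e,c]$. The contents of $\la^{(1)}$ and $\mu^{(1)}$ lie in $(c-e,c)$. So do the numbers $k-\res(p)$ for $p$ in $\la^{(2)}$ or $\mu^{(2)}$. Reduction modulo $e$ is injective on this interval, so $\gamma^k(\la)=\gamma^k(\mu)$. By Lemma~\ref{gen} and Theorem~\ref{main1}, the two labels lie in one block.

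Otherwise every $M_j$ is $1$. Then $r+s=e$, $f=\ell=0$, and all four partitions are hooks. Let the contents of $\la^{(1)}$ and $\mu^{(1)}$ be $[a,a+r-1]$ and $[a',a'+r-1]$, with $a\le a'$. Both intervals avoid $\cZ$, so they lie in $(k-e,k)$ for the least positive $k\in\cZ$. The numbers $k-\res(p)$ then fill $[a'+r,a'+e-1]$ for $\la^{(2)}$, and $[a+r,a+e-1]$ for $\mu^{(2)}$. Put $\nu=\la\cap\mu$ and $h=a'-a$. Then $(h,\nu)\in\Lambda_{r,s}$, and comparing the intervals gives
$$\gamma^k(\nu)=\gamma^k(\mu),\qquad\gamma^{k-e}(\nu)=\gamma^{k-e}(\la).$$
Again the two labels lie in one block.

(b) Put $m=\|v\|$ and let $x\in\Omega_v$. Let $x_i$ be a largest and $x_j$ a smallest entry of $x$, and put $\theta=\ep_i-\ep_j$. If $x_i-x_j\ge2m+2$, then \eqref{Q} gives
\begin{align*}
Q(x-\theta)-Q(x)&<e(2-x_i+x_j)\le0,\\
Q^*(v-x+\theta)-Q^*(v-x)&<e(2+v_i-v_j-x_i+x_j)\le0.
\end{align*}
So $x-\theta\in\Omega_v$, and $Q$ has decreased. Repeating this step, we join $x$ to a point of $P=\{z\in L\mid\|z\|\le2m+1\}$.

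Each nonzero $z\in P$ is joined to $0$ inside $P$, by repeatedly subtracting a root $\ep_i-\ep_j$ with $z_i>0>z_j$. Finally, $Q(z)$ and $Q^*(z)$ are at most $e^2\|z\|^2$ for all $z\in L$. So the hypothesis gives $P\subseteq\Omega_v$, and $\Omega_v$ is connected.
\end{proof}

We now show that these conditions cannot be improved much. Assume that $e\ge3$, and put
$$w=e\sum_{j=0}^{e-1}(2j-e+1)\ep_j\in eL,\qquad d=\ep_0-2\ep_1+\ep_2\in L.$$
For the standard inner product we have $(w,d)=0$, while $(w,\theta)$ is a nonzero integer for every root $\theta$. Also $\sum_jjd_j=0$.

\begin{Lemma}\label{boundary}
Let $e\geq 3$. There is $c>0$, depending only on $e$, with the following property. Let $F\in\{Q,Q^*\}$, let $z=i(\ep_1-\ep_0)$ with $0\le i<e$, and let $t$ be sufficiently large in terms of $e$. Then there are integers $M$ and $a_0$ such that the points $p_a=Mw+z+ad$, for integers $a$ with $a_0-ct^{1/4}\le a\le a_0$, satisfy
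$$F(p_a)\le t<F(p_a+\theta)\quad\text{for every root $\theta$ with }(w,\theta)>0.$$
\end{Lemma}
\begin{proof}
All implied constants depend only on $e$. The function $F(x)$ is $\frac e2(x,x)$ plus a linear form with bounded coefficients. Let $M$ be the largest integer with $F(Mw+z)\le t-\sqrt t$, and put $D=t-F(Mw+z)$. Then $M\asymp\sqrt t$. By the maximality of $M$, also $D\asymp\sqrt t$.

Since $(w,d)=0$ and $(d,d)=6$, we have
$$g(a):=F(p_a)-F(p_0)=3ea^2+\beta a,\qquad\text{where }\beta=O(1).$$
Let $a_0$ be the largest integer with $g(a_0)\le D$. Then $a_0\asymp t^{1/4}$. If $c$ is small enough and $t$ is large, then $g$ is increasing on $[a_0-ct^{1/4},\infty)$, and for $a$ in the stated range
$$0\le t-F(p_a)=D-g(a)<g(a_0+1)-g(a)\le(ct^{1/4}+1)\,O(t^{1/4})\le M.$$
On the other hand, if $(w,\theta)>0$, then $F(p_a+\theta)-F(p_a)=eM(w,\theta)+O(t^{1/4})>M$.
\end{proof}

\begin{Theorem}\label{split}
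\begin{enumerate}
\item Suppose that $\delta=0$, $r+s=e+1$, $r\ne s$ and $r,s\ge2$. Then $(0,((r),(1^s)))$ and $(0,((1^r),(s)))$ are linked, but each forms a semisimple block by itself.
\item For every finite $e\ge3$ there is $c>0$ such that, for all $n$, $r$ and $s$, some linkage class contains at least $c\min\{r,s\}^{1/4}$ blocks.
\end{enumerate}
Consequently, for given $e$ and $n$, the linkage classes are the blocks for all $r$ and $s$ if and only if $e=2$.
\end{Theorem}
\begin{proof}
(a) Here $\cZ=e\Z$, and we take $n=0$. The first label has $\gamma^0=1_{[0,r-1]}-1_{[0,s-1]}$, and the second has $\gamma^0=1_{[1-r,0]}-1_{[1-s,0]}$. Their difference is $1_{[1-s,r-1]}-1_{[1-r,s-1]}$. Both of these intervals have $e$ elements, so the labels are linked.

All four partitions are $e$-cores, since $r,s<e$. As $f=0$, a $k$-pair containing one of the labels must arise by removing rim hooks from it. This forces $k=r-s$ for the first label and $k=s-r$ for the second. Neither value lies in $\cZ$, so Theorem~\ref{ssblock} applies.

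(b) Since we may decrease $c$ at the end, we can assume that $\min\{r,s\}$ is large. Apply Lemma~\ref{boundary} with $F=Q$, $t=r$ and $i\equiv r-s\pmod e$, to obtain $a_0$ and points $p_a$. Apply it again with $F=Q^*$, $t=s$ and $i=0$, to obtain $a_0'$ and points $p'_a$. Put $m=\lfloor c\min\{r,s\}^{1/4}\rfloor$ and
$$x^k=p_{a_0-k},\qquad y^k=p'_{a_0'-m+k}\qquad(0\le k\le m).$$
The sum $v=x^k+y^k$ does not depend on $k$, and $\sum_jjv_j\equiv r-s\pmod e$. So $x^0,\dots,x^m$ are distinct points of $\Omega_v$.

Let $\theta$ be a root. If $(w,\theta)>0$, then $Q(x^k+\theta)>r$. If $(w,\theta)<0$, then $Q^*(y^k-\theta)>s$. So every $x^k$ is isolated in $\Omega_v$, and the linkage class of $v$ contains at least $m+1$ blocks.

The last statement follows from (b) and Theorem~\ref{exact}(a).
\end{proof}

Part (a) shows that the bound $r+s\le e$ in Theorem~\ref{exact}(a) cannot be raised when $e\ge4$ and $\delta=0$. For $r=s$, the classes constructed in (b) have $\|v\|=O(\sqrt r)$. So the bound in Theorem~\ref{exact}(b) has the right order of growth in $\|v\|$ for each $e\ge3$.

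\begin{rem}
Let $L_1,\dots,L_{r+s}$ be the Jucys--Murphy elements of $B_{r,s}(\delta)$, normalized as in Jung and Kim~\cite{JK}. The elementary supersymmetric polynomials in them are the coefficients of the series $\prod_{i\le r}(1+uL_i)\prod_{i>r}(1-uL_i)^{-1}$. Hirota~\cite{Hi} has proved the conjecture of \cite{JK} that, over an algebraically closed field of characteristic zero, these elements generate the centre.

This statement is false in every odd characteristic $p$. By \cite{JK}, the series acts on $C(f,\la)$, in our labelling, as
$$\prod_{b\in\la^{(1)}}\big(1-u\res(b)\big)\prod_{b\in\la^{(2)}}\big(1-u(\delta-\res(b))\big)^{-1}$$
over $\Q(\delta)$. The same then holds over $\Z[\delta]$, and hence over every field. For $\delta\in\mathbb F_p$ this scalar is $\prod_j(1-uj)^{\bar\gamma_j(\la)}$, which is constant on linkage classes. By Theorem~\ref{split}(b), for all large $r$ and $s$ some block idempotent lies outside the subalgebra generated by these elements. By Theorem~\ref{split}(a), this already happens for $B_{4,2}(0)$ in characteristic $5$.
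\end{rem}

\end{document}
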